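\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\BZ{\mathbf Z}
\newcommand\BN{\mathbf N}
\newcommand\BQ{\mathbf Q}
\newcommand\BR{\mathbf R}
\newcommand\CF{\mathcal F}
\newcommand\CH{\mathcal H}
\newcommand\la{\lambda}
\newcommand\g{\gamma}
\newcommand\iv{^{-1}}
\newcommand\wt{\operatorname{wt}}
\newcommand\cost{\operatorname{cost}}
\newcommand\cut{\operatorname{cut}}
\newcommand\ex{\operatorname{ex}}
\newcommand\vac{\varnothing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand\rmks{\par\medskip\refstepcounter{thm}\noindent\textbf{Remarks \thethm.}\ }
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Positive conjugacy classes of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

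\begin{abstract}
Let $W$ be a Weyl group. Lusztig attached to each conjugacy class of $W$ a
$q$-analogue of the order of the centralizer, and called the class positive if this
polynomial has non-negative coefficients. He asked for the list of positive classes in
types $B_n$ and $D_n$. In this paper, we give a partial answer in type $B_n$. For all $n$,
we determine the positive classes among the elliptic classes with at most three cycles,
and among those with two cycle lengths of opposite parity. We also show that, for large $n$,
at most three elliptic classes near the longest element are positive.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\par\medskip

Let $W$ be a Weyl group, and $\CH$ its Iwahori-Hecke algebra with parameter $q$.
For a conjugacy class $C$ of $W$, choose $w \in C$ of minimal length, and consider the sum
$N_C = \sum_{\chi}\chi(T_w)^2$ over the irreducible characters of $\CH$.
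By a theorem of Geck and Pfeiffer [GP, 3.2.9], $N_C$ is independent of $w$. Its value at $q = 1$
is the order of the centralizer of $w$. In [L1], Lusztig called $C \ne \{1\}$ positive if all the
coefficients of $N_C$ are non-negative, and related this property to the cohomology of
Deligne-Lusztig varieties. He proved that regular elliptic classes are positive, and listed,
by computer, the positive classes in the exceptional types and in types $B_5, B_6$.
The determination of the positive classes in types $B_n$ and $D_n$ is Problem (d) in his
list [L2].

Assume that $W$ is of type $B_n$. The elliptic classes of $W$ are parametrized by the partitions
$\la$ of $n$, the parts being the lengths of the negative cycles. The regular ones correspond
to the partitions with equal parts. We write partitions in increasing order, and
say that $\la$ is positive if the corresponding class is so.

The purpose of this paper is to prove the following results.
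\begin{enumerate}
\item Every partition with at most two parts is positive. A partition $(a,b,c)$, $a \le b \le c$,
is positive if and only if $c > a+b$ or $b \equiv c \pmod 2$ (Theorem 2.5).
\item If $a < c$ have opposite parity and $i, j \ge 1$, then $(a^i, c^j)$ is positive if and only if
$ia < c$ (Theorem 4.4).
\item Let $\mu$ be a non-empty partition with all parts $\ge 2$, other than $(3)$ and $(3,3)$.
Then $(1^j, \mu)$ is not positive for $j$ large (Theorem 5.1).
\end{enumerate}
By (iii), applied to $\mu = (5)$, parity is not the only obstruction.
These results fall short of the complete list asked for in [L2]. In particular, we do not treat
type $D_n$ or non-elliptic classes, and we leave the families $(1^j,3)$ and $(1^j,3,3)$ undecided.

The starting point is the Murnaghan-Nakayama rule for $\CH$, due to Halverson-Ram [HR]
and Pfeiffer [P]. It writes $N_C$ as a signed sum over pairs of sequences of
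bead moves, namely as the square of a vector in a Fock space. For (i), we compute the
negative terms and compare them with explicit families of positive terms. For (ii), we specialize
$q$ to $-1$, where the relevant operators satisfy the Heisenberg relation. For (iii), we
isolate a negative coefficient near the top degree of $N_C$.

\section{Iwahori-Hecke algebras}

\para
Let $W$ be the Weyl group of type $B_n$, with simple reflections $s_0, s_1, \dots, s_{n-1}$,
where $s_1, \dots, s_{n-1}$ generate the symmetric group. Let $v$ be an indeterminate, and set
$q = v^2$. Let $\CH$ be the Iwahori-Hecke algebra of $W$ over $\BQ(v)$, with basis $T_w$ $(w \in W)$.
We normalize $T_i = T_{s_i}$ by $(T_i - v)(T_i + v\iv) = 0$.

Set $t_m = s_m\cdots s_1s_0s_1\cdots s_m$ and $X_{m+1} = T_{t_m}$.
Let $\la = (\la_1 \le \cdots \le \la_k)$ be a partition of $n$, and set
$n_i = \la_1 + \cdots + \la_i$, $n_0 = 0$. By [GP, 3.4], the elliptic class corresponding to $\la$
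contains an element $w_{\la}$ of minimal length such that
\begin{equation*}
\tag{1.1.1}
T_{w_{\la}} = Y_1Y_2\cdots Y_k, \qquad
Y_i = X_{n_{i-1}+1}T_{n_{i-1}+1}T_{n_{i-1}+2}\cdots T_{n_i-1}.
\end{equation*}
The irreducible characters $\chi^{\g}$ of $\CH$ are parametrized by the bipartitions
$\g = (\g^1,\g^2)$ of $n$. We set
\begin{equation*}
\tag{1.1.2}
N_{\la} = \sum_{\g}\chi^{\g}(T_{w_{\la}})^2 \in \BZ[q,q\iv].
\end{equation*}
By [L1, 1(a)], this is Lusztig's polynomial, up to a power of $q$. Thus $\la$ is positive
if and only if $N_{\la} \in \BN[q,q\iv]$. If $m_c$ is the multiplicity of $c$ in $\la$, then
\begin{equation*}
\tag{1.1.3}
N_{\la}(1) = |Z_W(w_{\la})| = \prod_{c \ge 1}(2c)^{m_c}m_c!.
\end{equation*}

\para
Set $u_1 = v$, $u_2 = -v\iv$. The content of a box is its column index minus its row index.
For a box $b$ of content $c$ in $\g^r$, set $\xi_b = u_rq^c$.
We use the seminormal form of Hoefsmit ([H], see also [GP, 10.1], [HR]).
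The module affording $\chi^{\g}$ has a basis indexed by the standard tableaux $\mathbf t$
of shape $\g$. If $b_i$ is the box of $\mathbf t$ containing $i$, then
\begin{equation*}
\tag{1.2.1}
X_i\mathbf t = \xi_{b_i}\mathbf t, \qquad
T_i\mathbf t \in \frac{(v-v\iv)\xi_{b_{i+1}}}{\xi_{b_{i+1}} - \xi_{b_i}}\,\mathbf t
      + \BQ(v)\, s_i\mathbf t \quad (i \ge 1),
\end{equation*}
where $s_i\mathbf t$ is read as $0$ if it is not standard.

We also need the following identity of Greene [G]. Let $\theta$ be a skew diagram with $d$ boxes,
and $z_b$ $(b \in \theta)$ indeterminates. Consider the sum of
$\prod_{i<d}(z_{b_{i+1}} - z_{b_i})\iv$ over the standard tableaux $(b_1, \dots, b_d)$ of shape $\theta$.
It vanishes if $\theta$ is not connected. If $\theta$ is connected, it is equal to
\begin{equation*}
\tag{1.2.2}
\prod_{(b,b'')}(z_{b''} - z_b)\Big/\prod_{(b,b')}(z_{b'} - z_b),
\end{equation*}
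where $b'$ is immediately to the right of or below $b$, and $b''$ is immediately to the
south-east of $b$, all these boxes lying in $\theta$.

\para
We represent $\g$ by placing beads on two copies of $\BZ$, at the positions
$\g^r_i - i$ $(i \ge 1)$ of the $r$-th copy. For the empty bipartition $\vac$, the beads
occupy the negative integers. A \emph{move} of length $d \ge 1$ takes a bead from $x$ to a vacant
position $x+d$ in the same component. This amounts to adding a border strip with contents
$x+1, \dots, x+d$. The number $l$ of beads jumped over is the leg length of the strip.
The \emph{weight} of such a move in the $r$-th component is defined as
\begin{equation*}
\tag{1.3.1}
(-1)^lu_rv^{2x+d+1}.
\end{equation*}
A \emph{path} of type $\la$ is a sequence of moves of lengths $\la_1, \dots, \la_k$, in this order,
starting from $\vac$. Its weight $\wt P$ is the product of the weights of its moves.
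If the beads are labelled, the product of the signs $(-1)^l$ along any sequence of forward or
backward moves is the sign of the resulting permutation of their order.

The next formula is a special case of the rule in [HR], [P]. We include the proof in order to fix the
normalization.

\begin{prop}
$\chi^{\g}(T_{w_{\la}})$ is the sum of $\wt P$ over the paths $P$ of type $\la$ ending at $\g$.
\end{prop}

\begin{proof}
Each $T_i$ with $i \ge 1$ is displayed at most once in (1.1.1). Hence a diagonal entry of
$T_{w_{\la}}$ is the product of the diagonal entries in (1.2.1). We group the tableaux according to
the shapes filled by $1, \dots, n_i$ for $1 \le i \le k$. A skew shape $\theta$ with $d$ boxes,
lying between two consecutive ones, contributes $(v - v\iv)^{d-1}\prod_{b \in \theta}\xi_b$ times Greene's sum
at $z_b = \xi_b$. This specialization is allowed, since $\xi_{b_i} \ne \xi_{b_{i+1}}$.
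As $\xi_{b''} = \xi_b$ in (1.2.2), the contribution vanishes unless $\theta$ is a border
strip in one component, say the $r$-th. In that case, two adjacent boxes with contents $c, c+1$
give the factor $\pm u_rv^{2c+1}(v - v\iv)$ in the denominator, the sign being negative exactly when they lie in
the same column. The contribution is therefore (1.3.1).
\end{proof}

\section{The Fock space}

\para
Let $\CF$ be the space over $\BQ(v)$ having all the bipartitions as a basis, and
$\langle\ ,\ \rangle$ the bilinear form for which this basis is orthonormal.
We write $X^*$ for the adjoint of an operator $X$.
For $x \ne y$, let $e^r_{y,x}$ be the operator which takes the bead at $x$ in the $r$-th component
to $y$, with the sign $(-1)^l$, and which is zero if this is impossible. Let $e^r_{x,x}$ act as $1$ or $0$
according as $x$ is occupied or not. These operators satisfy the commutation relations
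of the matrix units of $\mathfrak{gl}_{\infty} \oplus \mathfrak{gl}_{\infty}$ (see [KR]),
and $(e^r_{y,x})^* = e^r_{x,y}$. For $d \ge 1$, set
\begin{equation*}
E_d = \sum_{r,x}u_rv^{2x+d+1}e^r_{x+d,x}, \qquad \Psi_{\la} = E_{\la_k}\cdots E_{\la_1}\vac.
\end{equation*}
Operators of this kind appear in [OP]. By Proposition 1.4, we have
\begin{equation*}
\tag{2.1.1}
N_{\la} = \langle \Psi_{\la}, \Psi_{\la}\rangle = \sum_{P,P'}\wt P\cdot\wt P',
\end{equation*}
where $(P,P')$ runs over the ordered pairs of paths of type $\la$ with the same end.
Since $e^r_{x,x+d}$ commutes with $e^r_{y+d,y}$ for $x \ne y$, we also have

\par\medskip\noindent
(2.1.2) \ $[E_d^*, E_d]$ is diagonal with respect to the basis of bipartitions.

\para
Let us call $\la$ \emph{coherent} if any two paths of type $\la$ with the same end have the same weight.
Weights are of the form $\pm v^e$, so a coherent partition is positive by (2.1.1).

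\begin{lem}
Assume that $\mu$ is coherent and that $c > |\mu|$. Then $(\mu, c^m)$ is coherent for any $m \ge 1$.
\end{lem}

\begin{proof}
Consider a path of type $(\mu, c^m)$ ending at $\g$. The bipartition reached after the
moves of type $\mu$ has size $< c$, hence is the $c$-core of $\g$ (taken in each component).
Moves of length $c$ preserve the order of the beads in each residue class modulo $c$.
Thus $\g$ determines the displacement of every bead during the last $m$ moves. It follows that it
determines the product of their weights.
\end{proof}

\para
Starting from the empty partition, we see that $(a^i)$ is coherent, and that $(a^i,c^j)$ is coherent if $ia < c$.
In particular, so are all the partitions with at most two parts. By applying the lemma once more, we see that
$(a,b,c)$ is coherent if $b = c$ or $c > a+b$. The complete answer for three parts is as follows.

\begin{thm}
Every partition with at most two parts is positive. For $a \le b \le c$, the partition $(a,b,c)$ is positive
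if and only if $c > a+b$ or $b \equiv c \pmod 2$.
\end{thm}

The remaining cases are treated in Section 3.

\section{The proof of Theorem 2.5}

\para
By 2.4, we may assume that $a \le b < c \le a+b$. Set $\la = (a,b,c)$, and
\begin{equation*}
m = a+b-c, \qquad \alpha = b+c, \qquad \beta = 2a+c-b.
\end{equation*}
Note that $0 \le m < a$, $m \equiv n$ and $\alpha \equiv \beta \pmod 2$.
Write $\Psi_{(a,b)} = \sum_{\g}\psi_{\g}\g$. By (2.1.1) and (2.1.2), we have $N_{\la} = S + R$, where
\begin{equation*}
\tag{3.1.1}
S = \sum_{\g}\psi_{\g}^2\langle E_c\g, E_c\g\rangle, \qquad
R = \sum_{\g \ne \g'}\psi_{\g}\psi_{\g'}\langle E_c^*\g, E_c^*\g'\rangle.
\end{equation*}
Since $(a,b)$ is coherent, each $\psi_{\g}$ is the weight of a path times the number of paths ending at $\g$.
Moreover, a weight $\pm v^e$ of a path of type $\la$ satisfies $e \equiv n \pmod 2$ by (1.3.1). Hence

\par\medskip\noindent
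(3.1.2) \ $S$ involves only powers $q^e$ with $e \equiv n \pmod 2$, and
$S - \sum_P(\wt P)^2 \in \BN[q,q\iv]$, where $P$ runs over the paths of type $\la$.

\begin{lem}
\begin{enumerate}
\item Assume that $m > 0$. Set $\epsilon = 4$ if $a < b$, and $\epsilon = 2$ if $a = b$. Then
\begin{equation*}
R = \bigl(\epsilon - 2(q^{\alpha} + q^{-\alpha} + q^{\beta} + q^{-\beta})\bigr)
     \Bigl(q^{3m} + q^{-3m} + 2\sum_{0<i<m}q^{3m-6i}\Bigr).
\end{equation*}
\item Assume that $m = 0$, so that $\beta = 3a$. Then
\begin{equation*}
R = 4 - 2(q^{\beta} + q^{-\beta}) - 2(q^{\alpha} + q^{-\alpha})\Bigl(1 + \sum_{0<i<a}q^{3a-6i}\Bigr).
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
We enumerate the paths of type $(a,b)$ followed by a backward move of length $c$.
The first move is $z \to z+a$ with $-a \le z < 0$. The second is one of the following:
\begin{enumerate}
\item[(I)] $z+a \to z+a+b$;
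\item[(II)] $z-b \to z$;
\item[(III)] $y \to y+b$ for another bead, in either component, with $-b \le y < 0$.
\end{enumerate}
In case (III), all the beads lie below $c$ and all the vacant positions lie above $-c$. So a backward move of
length $c$ must be $z+a \to y$ or $y+b \to z$, with everything in one component.

(i) Assume that $m > 0$. In every case the result is a hook $\kappa$ of size $m$, obtained from $\vac$
by a move $x \to x+m$ with $-m \le x < 0$, in some component $r$. Each such $\kappa$ arises in exactly four ways:
\begin{equation*}
\begin{array}{lllc}
\text{length } a & \text{length } b & \text{backward} & \text{factor} \\ \hline
x \to x+a & x+a \to x+a+b & x+a+b \to x+m & v^{\alpha+\beta} \\
x+b-c \to x+m & x-c \to x+b-c & x \to x-c & v^{-\alpha-\beta} \\
x \to x+a & x+a-c \to x+m & x+a \to x+a-c & -v^{\beta-\alpha} \\
x+b-c \to x+m & x \to x+b & x+b \to x+b-c & -v^{\alpha-\beta}
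\end{array}
\end{equation*}
The product of the three weights is the last entry times $(-1)^{x+1}u_r^3v^{3(2x+m+1)}$.
In fact, the exponents are read off from (1.3.1). For the signs, compare the final positions of the labelled beads with
those given by the single move $x \to x+m$. In the four rows, they differ by the identity,
a $3$-cycle, a transposition and a transposition, respectively.

The four bipartitions reached after two moves are distinct, except that the last two coincide if $a = b$.
Thus $\kappa$ contributes
\begin{equation*}
\bigl(\epsilon - 2(q^{\alpha} + q^{-\alpha} + q^{\beta} + q^{-\beta})\bigr)u_r^6q^{3(2x+m+1)}
\end{equation*}
to $R$. Summing over $r$ and $x$, we obtain (i).

(ii) Assume that $m = 0$. Then the result is $\vac$. Case (III) does not occur, while (I) and (II) occur
for all $z$ and $r$, with total weights
\begin{equation*}
u_r^3v^{3(2z+a+1)+\alpha} \quad\text{and}\quad -u_r^3v^{3(2z+a+1)-\alpha}.
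\end{equation*}
The $4a$ intermediate bipartitions are distinct. Hence $R$ is the square of the sum of these $4a$ terms minus
the sum of their squares. Their sum is $(v^{\alpha} - v^{-\alpha})(v^{3a} - v^{-3a})$, and the sum of their squares is
$(q^{\alpha} + q^{-\alpha})(q^{3a} + q^{-3a} + 2\sum_{0<i<a}q^{3a-6i})$. This gives (ii).
\end{proof}

\para
Assume that $b \not\equiv c \pmod 2$. Then $\alpha$ and $\beta$ are odd. By Lemma 3.2, $R$ has terms $q^e$ with
$e \not\equiv n \pmod 2$, and all of them have negative coefficients. By (3.1.2), they survive in $N_{\la}$.
Hence $\la$ is not positive.

\para
Assume that $b \equiv c \pmod 2$. Then $c \ge b+2$ and $0 \le m \le a-2$, and all the exponents
below are congruent to $n$ modulo $2$. Set $[r] = (q^r - q^{-r})/(q - q\iv)$. We use the following fact.

\par\medskip\noindent
(3.4.1) \ The exponents of $[r][s]$ run from $-(r+s-2)$ to $r+s-2$ in steps of $2$. The coefficient at distance
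$2i$ from the nearer end is $\min(i+1,r,s)$.
\par\medskip

Choose two of the three moves, of lengths $d, d'$ in this order, and let $d''$ be the length of the third.
Consider the paths in which the chosen moves are made in one component and the third is made in the other.
We require that the second chosen move either moves the same bead as the first, or fills the position vacated by the first.
By (1.3.1), the sums of $(\wt P)^2$ over these two families are
$q^{d+d'}[2d][d'']$ and $q^{-d-d'}[2d][d'']$. The six families so obtained are disjoint.
In view of (3.1.2) and of the symmetry $q \leftrightarrow q\iv$, it suffices to prove the following.
\begin{enumerate}
\item[(A)] The negative term of $R$ having the factor $q^{\beta}$ is dominated by $q^{a+b}[2a][c]$.
\item[(B)] The negative term of $R$ having the factor $q^{\alpha}$ is dominated by
$q^{\alpha}[2b][a] + q^{a+c}[2a][b]$.
\end{enumerate}

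In (A), we need the coefficient $2$ at $\beta \pm 3m$, and the coefficient $4$ at some exponents
$e$ with $|e - \beta| \le 3m-6$. The exponents of $q^{a+b}[2a][c]$ run from $b-a-c+2$ to $3a+b+c-2$, and
\begin{align*}
(3a+b+c-2) - (\beta+3m) &= 3c-2a-b-2 \ge 4, \\
(\beta-3m) - (b-a-c+2) &= 5(c-b)-2 \ge 8.
\end{align*}
Since $2a \ge 4$ and $c \ge 4$, (A) follows from (3.4.1).

In (B), all the exponents $e$ in question satisfy $|e - \alpha| \le 3(a-2)$. Their distance from the ends of
$q^{\alpha}[2b][a]$ is at least $2(b-a)+4 \ge 4$, so that the available coefficient is at least $2$.
A coefficient larger than $2$ is needed only in two cases, and it is then equal to $4$.

The first case is $m \ge 2$ and $|e - \alpha| \le 3m-6$. Here $a \ge 4$ and the distance is at least $10$, so (3.4.1) applies.
The second case is $m = 0$ and $e = \alpha$. Here $a$ is even, and the central coefficient of $[2b][a]$ is $a$.
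This suffices unless $a = 2$. If $a = 2$, then $c = b+2$, and the coefficient of $q^{\alpha} = q^{2b+2}$ in
$q^{b+4}[4][b]$ is at least $2$, which supplies what is missing. Thus (B) holds, and
Theorem 2.5 is proved. \qed

\section{The specialization at $q = -1$}

\para
In this section, we regard $\CF$ as a Euclidean space over $\BR$. For $d \ne 0$, set
\begin{equation*}
A_d = \sum_{r,x}(-1)^xe^r_{x+d,x}, \qquad J_d = \sum_{r,x}e^r_{x+d,x}.
\end{equation*}
Then $A_d^* = (-1)^dA_{-d}$. We also define a diagonal operator
\begin{equation*}
A_0 = -1 + \sum_r\Bigl(\sum_{x \ge 0}(-1)^xe^r_{x,x} - \sum_{x<0}(-1)^x(1 - e^r_{x,x})\Bigr).
\end{equation*}
These operators have the same commutators as the corresponding infinite matrices, up to a scalar
which can occur only in degree $0$ (see [KR]). Evaluating the scalar on $\vac$, we obtain
\begin{equation*}
\tag{4.1.1}
\begin{aligned}
{}[A_d^*, A_d] &= 2d && (d \ge 1), \\
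[A_d, A_{d'}] &= 2(-1)^{d'}J_{d+d'} && (d \not\equiv d' \bmod 2), \\
[J_d, A_{d'}] &= 2A_{d+d'} && (d \text{ odd}).
\end{aligned}
\end{equation*}
The $A_d$ and the $J_d$ with $d$ odd come from the principal realization of
$\widehat{\mathfrak{sl}}_2$ (cf. [LW]).

Set $\Phi_{\la} = A_{\la_k}\cdots A_{\la_1}\vac$. For $v = \sqrt{-1}$, we have $u_1 = u_2 = v$, and so
$E_d$ specializes to $v^{d+2}A_d$. By (2.1.1), it follows that
\begin{equation*}
\tag{4.1.2}
|N_{\la}(-1)| = \|\Phi_{\la}\|^2.
\end{equation*}

\begin{prop}
Assume that $\la$ is positive. Let $c$ be a part of $\la$, and $\mu$ the partition formed by
the parts smaller than $c$. Then $A_{-c}\Phi_{\mu} = 0$.
\end{prop}

\begin{proof}
By the first relation in (4.1.1), we have, for any $\Phi \in \CF$ and $m \ge 1$,
\begin{equation*}
\|A_c^m\Phi\|^2 = \sum_{s=0}^m\binom ms^2(m-s)!\,(2c)^{m-s}\|(A_c^*)^s\Phi\|^2
   \ge (2c)^mm!\,\|\Phi\|^2,
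\end{equation*}
with equality only if $A_c^*\Phi = 0$. We apply this to the distinct parts of $\la$ successively.
By (1.1.3) and (4.1.2), we get $|N_{\la}(-1)| \ge N_{\la}(1)$. Positivity gives the opposite
inequality. Hence equality holds at every step.
\end{proof}

\begin{lem}
Assume that $a < c \le ia$ and that $a \not\equiv c \pmod 2$. Then $A_{-c}A_a^i\vac \ne 0$.
\end{lem}

\begin{proof}
Set $Z_0 = A_{-c}$ and $Z_{t+1} = [Z_t, A_a]$. By (4.1.1), $Z_t = \pm 2^tA_{ta-c}$ if $t$ is even, and
$Z_t = \pm 2^tJ_{ta-c}$ if $t$ is odd. We have
\begin{equation*}
\tag{4.3.1}
A_{-c}A_a^i\vac = \sum_{c/a \le t \le i}\binom it A_a^{i-t}Z_t\vac.
\end{equation*}
Write $\CF = \CF_1 \otimes \CF_1$, where $\CF_1$ is spanned by the partitions. Then
$A_a = p\otimes 1 + 1\otimes p$, with $[p^*,p] = a$. In particular, $p$ is injective. For $ta > c$, we have
$Z_t\vac = z_t\otimes\vac + \vac\otimes z_t$, where $z_t$ is a sum of all the hooks of size $ta-c$ with
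coefficients $\pm 2^t$. The subspace $V = \BR[p]\vac$ of $\CF_1$ is stable under $p$ and $p^*$, hence
so is $V^{\perp}$. We show

\par\medskip\noindent
(4.3.2) \ If $z_t \notin V$ for some $t$ with $c/a < t \le i$, then (4.3.1) is non-zero.
\par\medskip

Take the smallest such $t$, and let $\bar z_t$ be the projection of $z_t$ to $V^{\perp}$. Project the first
factor of (4.3.1) to the part of $V^{\perp}$ of degree $ta - c$. The result is
$\binom it\bar z_t\otimes p^{i-t}\vac \ne 0$. This proves (4.3.2).

If $a$ does not divide $c$, then (4.3.2) applies with $t = i$, since the degrees occurring in $V$ are multiples of $a$.
So assume that $c = t_0a$. Then $a$ is odd and $t_0$ is even. If $i = t_0$, then (4.3.1) is equal to
$\pm 2^iA_0\vac \ne 0$. Assume that $i > t_0$.

If $a \ge 3$, then $z_{t_0+1}$ is not proportional to $p\vac$. In fact, up to a common scalar, their coefficients on the hook given by
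$x \to x+a$ differ by the sign $(-1)^x$. Hence (4.3.2) applies. If $a = 1$ and $i \ge c+3$, it applies
to $z_{c+3}$, since the coefficients of $p^3\vac$ have absolute values $1, 2, 1$.

There remains the case where $a = 1$ and $i \in \{c+1, c+2\}$. Write $Z_c = \delta A_0$, with $\delta \ne 0$. Then
$Z_{c+1} = -2\delta J_1$, and $J_1\vac = -A_1\vac$. Hence the terms $t = c, c+1$ in (4.3.1) add up to
\begin{equation*}
\delta\binom ic\Bigl(\frac{2(i-c)}{c+1} - 1\Bigr)A_1^{i-c}\vac,
\end{equation*}
which is non-zero since $c+1$ is odd. If $i = c+2$, this vector involves the bipartition $((1),(1))$,
while the last term $Z_{c+2}\vac$ does not. The lemma is proved.
\end{proof}

Combining Proposition 4.2 and Lemma 4.3 with 2.4, we obtain the following.

\begin{thm}
Let $a < c$ be of opposite parity, and $i \ge 1$.
\begin{enumerate}
\item If $ia \ge c$, then no partition of the form $(a^i, c, \dots)$ is positive.
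\item For any $j \ge 1$, $(a^i,c^j)$ is positive if and only if $ia < c$.
\end{enumerate}
\end{thm}

\section{Classes near the longest element}

The longest element $w_0 = -1$ of $W$ corresponds to the partition $(1^n)$. In this section, we prove
the following result.

\begin{thm}
Let $\mu = (\mu_1 \le \cdots \le \mu_p)$ be a non-empty partition with $\mu_1 \ge 2$. Assume that
$\mu \ne (3), (3,3)$. Then $\la = (1^j,\mu)$ is not positive for all sufficiently large $j$.
\end{thm}

\para
Set $M = |\mu|$, $D = M-p$, $K = M+p$ and $k = j+p$. A quantity is called bounded if it has a bound depending only on $\mu$.
For $T \subset I = \{1, \dots, p\}$, set
\begin{equation*}
D_T = \sum_{i \in T}(\mu_i - 1), \qquad
\cut T = \sum_{i \in T,\ i' \in I \smallsetminus T}\bigl(\min(\mu_i,\mu_{i'}) - 1\bigr).
\end{equation*}
Define the height of a move starting from $x$ as $x$ in the first component, and as $x-1$ in the second.
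For a path $P$ of type $\la$, with heights $h_1, \dots, h_k$, set
\begin{equation*}
\cost P = \sum_{i=1}^k(n_{i-1} - 1 - h_i).
\end{equation*}
Each summand is non-negative. By (1.3.1), $\wt P = \pm v^{e_0 - 2\cost P}$, where $e_0$ depends only on $\la$.
Thus the coefficient of $q^{e_0 - C}$ in $N_{\la}$ is the signed number of pairs $(P,P')$ in (2.1.1) such that
$\cost P + \cost P' = C$. We consider
\begin{equation*}
\tag{5.2.1}
C = K(k+1) - \frac{K^2 + D^2}{2} + \theta, \qquad
\theta = \begin{cases} 0 &\text{if $D$ is odd,} \\ K &\text{if $D$ is even.}\end{cases}
\end{equation*}

Let $P$ be a path with $\cost P \le C$, and $L$ the length of the longest row after its first $j$ moves.
Each of these moves adds a box of content at least $h_i+1$, and the sum of the contents is at most $j(L-1)/2$.
Hence $\cost P \ge j(j-L)/2$, and so $j - L$ is bounded.
Therefore, for $j$ large, the end of $P$ consists of one \emph{long row} and a bounded number of other boxes,
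which we call the \emph{rest}. Every move of $P$ is made entirely in the long row or entirely in the rest.

Set $\eta = 0$ or $1$ according as the long row lies in the first or the second component.
Let $y$ be the number of moves made in the rest, plus $\eta$. Let $T$ be the set of $i \in I$ such that the
move of length $\mu_i$ is made in the rest. A move in the rest, made when the rest has size $s$, has height $h \le s-2+\eta$.
Let $\ex P$ be the sum of $s-2+\eta-h$ over these moves. Note that $y$ and $\ex P$ are bounded.

\begin{lem}
Under the above notation, $\cost P = y(k+1-y) + \cut T + \ex P$.
\end{lem}

\begin{proof}
Suppose that the long row and the rest have current sizes $L$ and $s$. A move in the long row has height $L-1-\eta$, and costs
$s+\eta$. A move in the rest costs $L+1-\eta$ plus its contribution to $\ex P$.
Set $y_0 = y-\eta$. The terms $s$ and $L$ add up to the sum, over all pairs formed by a move in the long row and
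a move in the rest, of the length of the earlier one. Since $\la$ is increasing, this is $y_0(k-y_0) + \cut T$.
Finally, $y_0(k-y_0) + \eta(k-y_0) + (1-\eta)y_0 = y(k+1-y)$ for $\eta = 0, 1$.
\end{proof}

\para
Let $(P,P')$ be a pair with the same end and with total cost $C$. We denote the data for $P'$ by $y', T'$.
The common rest has size $y - \eta + D_T = y' - \eta + D_{T'}$, so that $y' - y = D_T - D_{T'}$.
Compare Lemma 5.3 with (5.2.1). All the terms other than the multiples of $k+1$ are bounded. Hence, for $j$ large, we have
$y + y' = K$ and
\begin{equation*}
\tag{5.4.1}
\frac{D^2 - (D_T - D_{T'})^2}{2} + \cut T + \cut T' + \ex P + \ex P' = \theta.
\end{equation*}
Every summand on the left is non-negative.

Suppose that $T = I$ and $T' = \emptyset$. Then $y = p$ and $y' = M$. Since $y \ge p + \eta$, we have $\eta = 0$.
Thus $P$ builds the rest from $p$ strips, and $P'$ builds it from $M$ single boxes.
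We regard the rest as a bipartition $\rho$ of $M$, whose first component consists of the rows below the long row.
A move adding to $\rho$ a strip of smallest content $c$ (computed in $\rho$), at a time when the size is $s$,
contributes $s-c$ to $\ex$. In particular, we have

\par\medskip\noindent
(5.4.2) \ Each of $\ex P$, $\ex P'$ vanishes if and only if $\rho$ is a single row. Moreover,
$\ex P'$ is equal to $\binom M2$ minus the sum of the contents of $\rho$.

\para
We now prove Theorem 5.1. First assume that $D$ is odd, so that $\theta = 0$. By (5.4.1) and (5.4.2),
$\{T,T'\} = \{I,\emptyset\}$ and $\rho$ is a single row. Take $T = I$. Then $P$ is determined by $\rho$.
If $\rho$ lies in the first component, there are $\binom jM - \binom j{M-1}$ choices for $P'$, and the sign is $+1$.
If $\rho$ lies in the second component, there are $\binom jM$ choices, and the sign is $(-1)^{p+M} = -1$.
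Hence the coefficient of $q^{e_0-C}$ is $-2\binom j{M-1} < 0$.

Next assume that $D$ is even, so that $\theta = K = D + 2p$. If $\mu_1 = 2$, the assertion follows from Theorem 4.4 (i).
So assume that $\mu_1 \ge 3$. Then $D \ge 2p$. Since $\mu \ne (3), (3,3)$, we have $D \ge 4$, and
$D \ge 6$ if $p \ge 2$. We claim that $\{T,T'\} = \{I,\emptyset\}$.

If $T = T'$, the left hand side of (5.4.1) is at least $D^2/2 > D+2p$. If one of $T, T'$ is a non-empty proper subset of $I$, then
$p \ge 2$, $|D_T - D_{T'}| \le D-2$ and $\cut T + \cut T' \ge 2(p-1)$. In this case, the left hand side is at least
$2D + 2p - 4 > D+2p$. This proves the claim.

Take $T = I$. Then (5.4.1) becomes $\ex P + \ex P' = M+p$. By (5.4.2), $\rho$ is not a single row.
If all the rows of $\rho$ have length $\le M-2$, the sum of its contents is at most $\binom{M-2}2 + 1$. Then
$\ex P' \ge 2M-4$ and $\ex P \ge 1$, which is impossible since $2M-3 > M+p$. Hence $\rho$ has a row of length $M-1$.
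The remaining box cannot be alone in its component, since $\mu_1 \ge 2$. Thus $\rho$ is the hook with rows
$M-1$ and $1$, in one of the two components.

For this $\rho$, the path $P$ is unique. Its first strip in the rest has leg length $1$, and the others are horizontal.
We have $\ex P = p$ and $\ex P' = M$, so that these pairs do have total cost $C$. Their sign is $-1$ in the first component, and
$-(-1)^{p+M} = -1$ in the second. Hence the coefficient of $q^{e_0-C}$ is negative.
Theorem 5.1 is proved. \qed

\begin{cor}
Fix $r \ge 0$, and let $n$ be sufficiently large. Let $w \in W$ be elliptic, and assume that $w - w_0$ has rank $\le r$ on the
reflection representation. If the class of $w$ is positive, then it corresponds to $(1^n)$, $(1^{n-3},3)$ or $(1^{n-6},3,3)$.
\end{cor}

\begin{proof}
A negative cycle of length $c \ge 2$ contributes at least $c-1 \ge c/2$ to the rank of $w+1$. Hence the class is $(1^j,\mu)$ with
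$|\mu| \le 2r$, and Theorem 5.1 applies to the finitely many possible $\mu$.
\end{proof}

\rmks
(i) \ Lemma 2.3, Theorem 2.5 and Theorem 4.4 decide all the elliptic classes of types $B_5$ and $B_6$
except $(1,1,1,3)$. The answers agree with the computations in [L1, 4], where $(1,1,1,3)$ is found to be positive.

(ii) \ In [L1, 4], it is suggested that the class with cycle type $(4)(8)\cdots(4k)$ might be positive.
In our notation this is $(2,4,\dots,2k)$. Theorem 2.5 confirms the suggestion for $k = 3$, the first case beyond the
computations there. We make no claim for $k \ge 4$.

\end{document}
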